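\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Homeo}{\operatorname{Homeo}_+}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Positive knots, Dehn surgery, and decay]{On positive knots, Dehn surgery, and the threshold of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Watson call a knot $r$-decayed when no left-ordering of its group separates two slopes that are at least $r$; such a knot has non-left-orderable surgeries at all of these slopes. We prove an inequality of Bennequin type for actions of positive knot groups on the line. It follows that a positive fibred knot of genus $g$ is either not decayed at all, or is $r$-decayed precisely for $r>2g-1$. The inequality is inherited by all sufficiently twisted satellites whose pattern is a positive braid. For these knots, this recovers on the side of orderings the threshold that Ozsv\'ath and Szab\'o found for L-space surgeries.
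\end{abstract}

\maketitle

\begin{definition}
A positive cone in a nontrivial group $G$ is a subsemigroup $\sP$ that contains exactly one of $g$ and $g^{-1}$ for each $g\ne1$, and does not contain $1$. A group with a positive cone is left-orderable.
\end{definition}

A positive cone determines a left-ordering, in which $g<h$ when $g^{-1}h\in\sP$. Knot groups are left-orderable \cite{BRW}. Boyer, Gordon and Watson conjecture that an irreducible rational homology sphere has left-orderable fundamental group exactly when it is not an L-space \cite{BGW}. This paper concerns one prediction of that conjecture for Dehn surgery.

Let $K$ be a nontrivial knot in $S^3$, of genus $g=g(K)$. Write $\pi_1(K)$ for its group, and $\mu,\lambda$ for a meridian and the Seifert longitude. For $r=p/q$ in lowest terms with $q>0$, put $\alpha_r=\mu^p\lambda^q$. The following notion is due to Clay and Watson.

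\begin{definition}[\cite{CW}]
The knot $K$ is $r$-decayed if, in each left-ordering of $\pi_1(K)$, the elements $\alpha_{r'}$ with $r'\ge r$ all have the same sign. It is decayed if it is $r$-decayed for some rational $r$.
\end{definition}

If $K$ is $r$-decayed then $\pi_1(S^3_{r'}(K))$ is not left-orderable for any $r'\ge r$ \cite[Theorem 3]{CW}. In Heegaard Floer homology there is only one possible threshold: the positive L-space surgeries on $K$, if there are any, are those with slope at least $2g-1$ \cite{OS}. One therefore expects that decay, once it occurs, begins at $2g-1$. The thresholds recorded in \cite{CW} are larger. They are $pq-1$ for the $(p,q)$-torus knot and $pq$ for a $(p,q)$-cable.

We need two terms from the work of Boyer and Clay \cite{BC}. A left-ordering of $\pi_1(K)$ orders the lattice $\langle\mu,\lambda\rangle$, and a line separates the positive elements from the negative ones. The slope of such a line is said to be \emph{weakly order-detected}. The ordering is \emph{boundary-cofinal} if $\langle\mu,\lambda\rangle$ is unbounded above and below. Recall also that a knot is \emph{positive} if it has a diagram in which every crossing is positive. Our main result is:

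\begin{theorem}\label{thm:main}
Let $K$ be a nontrivial positive fibred knot of genus $g$. The following are equivalent.
\begin{enumerate}
\item $K$ is decayed.
\item Some slope is not weakly order-detected.
\item Every left-ordering of $\pi_1(K)$ is boundary-cofinal.
\item $K$ is $r$-decayed for every $r>2g-1$.
\end{enumerate}
Moreover, $K$ is not $r$-decayed for any $r\le 2g-1$.
\end{theorem}

So for these knots, excluding a single slope from detection shows that $\pi_1(S^3_r(K))$ is not left-orderable for every $r>2g-1$. Section \ref{sec:reform} reduces the theorem to the following property of actions on the line.

\begin{definition}
Let $n$ be an integer. The knot $K$ is $n$-bounded if, whenever $\pi_1(K)$ acts on $\bR$ by orientation-preserving homeomorphisms with $\mu(y)>y$ for all $y$, some point $y$ satisfies $\mu^n\lambda(y)\ge y$.
\end{definition}

The bound comes from a diagram. Turn a crossing $e$ so that both strands point upward, and call the regions above and below it $N(e)$ and $S(e)$. A \emph{ring} is a cyclic sequence of distinct crossings $e_1,\dots,e_k$ with $N(e_i)=S(e_{i+1})$ for all $i$.

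\begin{theorem}\label{thm:rings}
Suppose that $K$ has a positive diagram with $c$ crossings and $\kappa<c$ pairwise disjoint rings. Then $K$ is $(c-\kappa-1)$-bounded. In particular, every nontrivial positive fibred knot is $(2g-1)$-bounded.
\end{theorem}

The proof is given in Section \ref{sec:proof}. The closest earlier work is that of Clay, Lu and Staruch \cite{CLS}, which builds on Nie's property (D) \cite{Nie}. They say that $K$ has the \emph{conjugate-slope property at $n$} if a nonempty product of conjugates of $\mu^n\lambda$ is also a product of conjugates of $\mu$. This algebraic condition implies that $K$ is $n$-bounded, and the strategy of combining such a bound with cofinality is taken from these two papers. In \cite{CLS} the property is established at $c-d$ for a positive diagram with a bridge of length $d$. It is established at $2g-1$ for closures of positive braids that contain the word $\sigma_1\cdots\sigma_{w-1}$ twice, where $w$ is the number of strands. A footnote there reports that Nie can treat all positive braids.

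Theorem \ref{thm:rings} reaches $2g-1$ for all positive fibred knots, including those that are not closures of positive braids. It does not produce a relation in the group. The last unit of the bound comes instead from the connectedness of the line.

In Section \ref{sec:satellite} we show that the sharp bound passes to satellites.

\begin{theorem}\label{thm:satellite}
Suppose that $J$ is nontrivial and $n$-bounded, where $n=2g(J)-1$. Let $K$ be the knot obtained by placing the closure of a positive braid in a tubular neighbourhood of $J$, using the framing $n$. Then $K$ is $(2g(K)-1)$-bounded, and conditions (1)--(4) of Theorem \ref{thm:main} are equivalent for $K$.
\end{theorem}

This may be iterated. It includes the $(p,q)$-cables with $q/p\ge 2g(J)-1$, which is the range in which cables of L-space knots are L-space knots \cite{Hedden,Hom}.

These results fall well short of the conjecture in \cite{BGW}. We locate the threshold of decay for a restricted class of knots, but we do not determine which knots in the class are decayed, and we construct no left-orderable surgeries. Our argument also says nothing about the surgery of slope exactly $2g-1$. The natural general statement is left open here:

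\begin{question}
Is every decayed knot $r$-decayed for all $r>2g-1$?
\end{question}

\section{A reformulation of Theorem \ref{thm:main}}\label{sec:reform}

Throughout, groups act on the left by orientation-preserving homeomorphisms, and we omit the action from the notation. If $\mu(y)>y$ for all $y$, then every conjugate of $\mu$ has the same property. We may also choose the coordinate on $\bR$ so that $\mu(y)=y+1$.

\begin{lemma}\label{lem:upper}
If $K$ is $n$-bounded and every left-ordering of $\pi_1(K)$ is boundary-cofinal, then $K$ is $r$-decayed for every $r>n$.
\end{lemma}

\begin{proof}
Fix a left-ordering. Suppose first that $\langle\mu\rangle$ is bounded in $\langle\mu,\lambda\rangle$. Its convex hull is then a proper convex subgroup of $\bZ^2$ containing $\mu$, and so it is $\langle\mu\rangle$. Hence every $\alpha_r$ has the sign of $\lambda$.

Otherwise $\langle\mu\rangle$ is unbounded in $\langle\mu,\lambda\rangle$, and therefore in $\pi_1(K)$. Reversing the ordering if necessary, assume that $\mu>1$. The dynamical realization of the ordering is an action on $\bR$ in which the orbit of $0$ is unbounded in both directions, and $h>1$ exactly when $h(0)>0$. As $\langle\mu\rangle$ is unbounded, $\mu$ has no fixed point, and we may take $\mu(y)=y+1$.

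Put $f=\mu^n\lambda$, and choose $y_0$ with $f(y_0)\ge y_0$. Since $f$ commutes with $\mu$, we may assume that $-1<y_0\le0$. Then $f^q(0)\ge f^q(y_0)\ge y_0>-1$ for all $q>0$. If $r=p/q>n$ then $p-nq\ge1$, so
\[
\alpha_r(0)=(p-nq)+f^q(0)>0.
\]
Thus every $\alpha_r$ with $r>n$ is positive.
\end{proof}

The lower bound uses the classical action of a fibred knot group on the circle at infinity of the fibre.

\begin{lemma}\label{lem:lower}
A nontrivial fibred knot is not $(2g-1)$-decayed.
\end{lemma}

\begin{proof}
Give the interior of the fibre $F$ a complete hyperbolic metric of finite area. Each element of $\pi_1(K)$ acts on $\pi_1(F)$ by an automorphism induced by an orientation-preserving homeomorphism of $F$. So the Fuchsian action of $\pi_1(F)$ on the circle extends to $\pi_1(K)$. The parabolic element $\lambda$ has a unique fixed point, which is also fixed by $\mu$.

Since $H^2(\pi_1(K);\bZ)=0$, the action lifts to an action on $\bR$ that commutes with integer translations. Let $z$ be a lift of the fixed point. The element $\lambda$ is the product of the $g$ standard commutators in $\pi_1(F)$, and the Fuchsian action has Euler number $\pm\chi(F)$. Hence $\lambda(z)=z\pm(2g-1)$.

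We may change the lift by any homomorphism from $\pi_1(K)$ to the integer translations. This leaves $\lambda$ unchanged and moves $\mu(z)$ to any point of $z+\bZ$. After doing so, and reversing the line if necessary, we have
\[
\mu(z)=z+1,\qquad \lambda(z)=z-(2g-1).
\]
The stabilizer $H$ of $z$ contains $\alpha_{2g-1}\ne1$, and it is left-orderable as a subgroup of $\pi_1(K)$. Choose a positive cone $\sP_H\subset H$ that does not contain $\alpha_{2g-1}$. Then $\{h: h(z)>z\}\cup\sP_H$ is a positive cone in $\pi_1(K)$ that contains $\alpha_{2g}$ but not $\alpha_{2g-1}$.
\end{proof}

We will use the following theorem of Boyer and Clay \cite{BC}: \emph{if some left-ordering of $\pi_1(K)$ is not boundary-cofinal, then every slope is weakly order-detected.}

\begin{proposition}\label{prop:equiv}
If $K$ is $(2g-1)$-bounded, then conditions (1)--(4) of Theorem \ref{thm:main} are equivalent.
\end{proposition}

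\begin{proof}
An ordering that detects a finite slope $s$ gives opposite signs to the slopes on the two sides of $s$. So an $r$-decayed knot detects no finite slope greater than $r$, and (1) implies (2). The theorem of Boyer and Clay shows that (2) implies (3), and Lemma \ref{lem:upper} shows that (3) implies (4). Clearly (4) implies (1).
\end{proof}

An $r$-decayed knot is $r'$-decayed for all $r'\ge r$. Theorem \ref{thm:main} therefore follows from Proposition \ref{prop:equiv}, Lemma \ref{lem:lower} and Theorem \ref{thm:rings}.

\section{The proof of Theorem \ref{thm:rings}}\label{sec:proof}

We begin by fixing conventions. Let $D$ be a positive diagram of $K$ with $c$ crossings. The Wirtinger generator of an arc is the loop, based above the diagram, that passes under the arc from its right to its left. Loops are composed from left to right.

Travel once along $K$, starting on the arc with generator $x_0=\mu$. Let $e_1,\dots,e_c$ be the crossings in the order in which we pass under them. At $e_t$, let $z_t$ be the generator of the over-arc, and let $x_{t-1}$ and $x_t$ be the generators of the incoming and outgoing under-arcs. Since $e_t$ is positive,
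\begin{equation}\label{eq:wirt}
x_{t-1}z_t=z_tx_t .
\end{equation}
Put $\gamma_0=1$ and $\gamma_t=z_1\cdots z_t$. Then $x_t=\gamma_t^{-1}\mu\gamma_t$. The element $\gamma_c$ is the blackboard longitude, so $\gamma_c=\mu^c\lambda$.

We also use the Dehn generators. Assign $r_R=1$ to the unbounded region $R$, and require $r_{\rm left}=r_{\rm right}\,x$ across each edge of $D$ with generator $x$. Relation \eqref{eq:wirt} says exactly that this is consistent around each crossing.

Turn $e_t$ so that both strands point upward, and let $E$ be the region on its right. The incoming under-arc separates $E$ from $S(e_t)$, and the outgoing half of the over-arc separates $E$ from $N(e_t)$. Therefore
\begin{equation}\label{eq:dehn}
r_{S(e_t)}=r_E\,x_{t-1},\qquad r_{N(e_t)}=r_E\,z_t .
\end{equation}

Now let $\pi_1(K)$ act on $\bR$ with $\mu(y)=y+1$. Define continuous functions
\[
d_t(y)=\gamma_t(y)-\gamma_{t-1}(y),\qquad L(y)=\sum_{t=1}^c d_t(y)=\mu^c\lambda(y)-y .
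\]
Each $d_t$ is positive, because $\gamma_t(y)=\gamma_{t-1}(z_t(y))$ and $z_t$ is conjugate to $\mu$. The function $L$ has period one, because $\lambda$ commutes with $\mu$, and so it attains a maximum. To prove that $K$ is $(c-\kappa-1)$-bounded, we must show that $\max L\ge\kappa+1$.

\begin{lemma}\label{lem:ring}
For every $y\in\bR$, every ring contains a crossing $e_t$ with $d_t(y)\ge1$.
\end{lemma}

\begin{proof}
We have $\gamma_{t-1}(y)+1=\mu\gamma_{t-1}(y)=\gamma_{t-1}(x_{t-1}(y))$. So $d_t(y)\ge1$ if and only if $z_t(y)\ge x_{t-1}(y)$. By \eqref{eq:dehn}, this holds if and only if
\[
r_{N(e_t)}(y)-r_{S(e_t)}(y)\ge 0 .
\]
These differences sum to zero around a ring, so one of them is non-negative.
\end{proof}

This already gives $L\ge\kappa$. The next lemma supplies the remaining unit.

\begin{lemma}\label{lem:sup}
For every $t$ we have $\sup d_t\ge1$.
\end{lemma}

\begin{proof}
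Say that $h$ has bounded displacement if $|h(y)-y|$ is bounded on $\bR$. Such elements form a subgroup, which contains $\mu$. It also contains every $\gamma_t$, since
\[
0\le\gamma_t(y)-y=d_1(y)+\dots+d_t(y)\le\max L .
\]
The elements $x_t=\gamma_t^{-1}\mu\gamma_t$ generate $\pi_1(K)$, so every element has bounded displacement.

Put $m=\gamma_t\gamma_{t-1}^{-1}=\gamma_{t-1}z_t\gamma_{t-1}^{-1}$. Then $m(y)-y=d_t(\gamma_{t-1}^{-1}(y))$, so $m^k(0)\le k\sup d_t$ for all $k>0$. On the other hand $m=h\mu h^{-1}$ for some $h$, so $m^k(0)=h(h^{-1}(0)+k)$ differs from $k$ by a bounded amount. Dividing by $k$ and letting $k\to\infty$ gives the claim.
\end{proof}

Suppose, for a contradiction, that $\max L=\kappa+1-\varepsilon$ with $\varepsilon>0$. Fix $t$, and suppose that $1-\varepsilon<d_t(y)<1$ for some $y$. By Lemma \ref{lem:ring}, the disjoint rings provide $\kappa$ distinct indices $u$ with $d_u(y)\ge1$, and none of them is $t$. Since all the terms are positive, $L(y)>\kappa+1-\varepsilon$, which is impossible.

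So the continuous function $d_t$ takes no value in $(1-\varepsilon,1)$. By Lemma \ref{lem:sup} it is not everywhere at most $1-\varepsilon$. Hence $d_t\ge1$ on all of $\bR$. This holds for every $t$, so $L\ge c\ge\kappa+1$. This contradiction proves the first assertion of Theorem \ref{thm:rings}.

For the second assertion, let $s$ be the number of Seifert circles of $D$. The \emph{reduced Seifert graph} has a vertex for each Seifert circle, and one edge for each pair of circles joined by at least one crossing. We use two known facts about a positive diagram.
\begin{itemize}
\item Seifert's algorithm gives a surface of minimal genus \cite{Cromwell}, so $2g-1=c-s$.
\item This surface is a fibre if and only if the reduced Seifert graph is a tree \cite{Futer} (compare \cite{Cromwell}).
\end{itemize}
Every minimal genus Seifert surface of a fibred knot is a fibre. So when $K$ is fibred, the reduced Seifert graph is a tree with $s-1$ edges.

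\begin{lemma}\label{lem:tree}
If the reduced Seifert graph is a tree, then the crossings that join two given adjacent Seifert circles form a ring.
\end{lemma}

\begin{proof}
Draw $D$ on the sphere as its Seifert circles, together with a short arc for each crossing. The complementary regions of this picture correspond to those of $D$, and the two sides of the arc for a crossing $e$ are $S(e)$ and $N(e)$.

Let $C$ and $C'$ be the given circles, and let $A$ be the annulus between them. The crossings that join $C$ to $C'$ give spanning arcs of $A$. The circles are oriented in parallel at each of these arcs, so passing from $S(e)$ to $N(e)$ always goes in the same direction around $A$. The arcs cut $A$ into rectangles.

Consider the rectangle between a crossing $e$ and the next crossing $e'$. Its two ends lie on the regions $N(e)$ and $S(e')$. If these regions were different, the circles and arcs inside the rectangle would contain a path from $C$ to $C'$. No arc inside the rectangle joins $C$ directly to $C'$, so this path would pass through other Seifert circles. It would then give a cycle in the reduced Seifert graph. Hence $N(e)=S(e')$.
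\end{proof}

Thus a positive diagram of a nontrivial fibred knot has $\kappa=s-1$ disjoint rings. We have $c-\kappa=2g>0$ and $c-\kappa-1=2g-1$. This completes the proof of Theorem \ref{thm:rings}. \qed

\section{Surgery on satellites}\label{sec:satellite}

Let $\beta$ be a positive braid on $w$ strands with $c$ crossings, whose closure is a knot. Given a nontrivial knot $J$ and an integer $n$, identify a tubular neighbourhood $V$ of $J$ with $A\times[-1,1]$, where $A$ is an annulus with core $J$ and framing $n$. Draw the closure of $\beta$ as a diagram on $A$, and call the resulting knot $K$. The group $\pi_1(J)$ is a subgroup of $\pi_1(K)$. We write $\mu_J,\lambda_J$ and $\mu_K,\lambda_K$ for the two peripheral pairs.

\begin{proposition}\label{prop:sat}
If $J$ is $n$-bounded, then $K$ is $(c+nw^2)$-bounded.
\end{proposition}

\begin{proof}
Place the basepoint on $A\times\{1\}$, and let $a=\mu_J^n\lambda_J$ be the core of that annulus. Let $\pi_1(K)$ act on $\bR$ so that $\mu_K$ moves every point to the right. The element $\mu_J$ is a product of $w$ conjugates of $\mu_K$, so it also moves every point to the right. Since $J$ is $n$-bounded, there is a point $y$ with $a(y)\ge y$.

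Cut $A$ along a spanning arc below the basepoint. Define Wirtinger generators for the diagram using paths that do not cross the cut. Now read the blackboard parallel $\ell$ of $K$ as a word. It acquires the letter $a$ each time it crosses the cut, and a Wirtinger generator at each undercrossing. All exponents are positive, because $\beta$ is a positive braid.

Each letter of this word maps $[y,\infty)$ into itself, so $\ell(y)\ge y$. The linking number of $\ell$ with $K$ is $c+nw^2$. Hence $\ell$ is conjugate to $\mu_K^{c+nw^2}\lambda_K$, and the latter also moves some point weakly to the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:satellite}]
Take $n=2g(J)-1$. In the Seifert framing of $J$, the pattern is the closure of $\beta$ followed by $n$ positive full twists. This is a positive braid with $c'=c+nw(w-1)$ crossings.

Schubert's formula \cite{Schubert} gives $g(K)=wg(J)+g'$, where $g'$ is the least genus of a surface in $V$ bounded by the pattern and $w$ longitudes. Remove the centres of the $w$ discs from the usual Seifert surface of the closed braid. The result is such a surface, of genus $(c'-w+1)/2$. No smaller genus is possible: capping off the longitudes in the unknotted solid torus gives a Seifert surface for the closed positive braid, and the usual surface has minimal genus \cite{Cromwell}. Therefore
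\[
2g(K)-1=w(2g(J)-1)+c'=c+nw^2 .
\]
The theorem now follows from Propositions \ref{prop:sat} and \ref{prop:equiv}.
\end{proof}

To conclude, we return to cables. Clay and Watson prove that if $J$ is $r$-decayed and $q/p>r$, then its $(p,q)$-cable is $pq$-decayed \cite[Theorem 4]{CW}. They ask what happens for surgeries of smaller slope.

\begin{corollary}
Let $J$ be a decayed positive fibred knot, and let $C$ be its $(p,q)$-cable, where $p\ge2$ and $q/p>2g(J)-1$. Then $C$ is $r$-decayed precisely when
\[
r>2g(C)-1=pq-q+p(2g(J)-1).
\]
In particular, $\pi_1(S^3_r(C))$ is not left-orderable for these $r$. The same conclusion holds for iterated cables, provided that the corresponding inequality holds at each stage.
\end{corollary}

\begin{proof}
Put $n=2g(J)-1$. By Theorem \ref{thm:main}, $J$ is $r$-decayed for some rational $r$ with $n<r<q/p$. So $C$ is decayed, by \cite[Theorem 4]{CW}.

In the framing $n$, the cable is the closure of the positive braid $(\sigma_1\cdots\sigma_{p-1})^{q-np}$. Theorems \ref{thm:rings} and \ref{thm:satellite} then show that $C$ is $(2g(C)-1)$-bounded, and that it is $r$-decayed for every $r>2g(C)-1$. A cable of a fibred knot is fibred, so Lemma \ref{lem:lower} shows that this range is sharp.

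The argument used only that $J$ is fibred, decayed and $(2g(J)-1)$-bounded. These properties pass to $C$, so the argument may be repeated.
\end{proof}

\end{document}
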